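\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,scale=0.75]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\toD}{\xrightarrow{\mathcal D}}
\newcommand{\toP}{\xrightarrow{P}}

\begin{document}

\title{Change-point tests for long-range dependent processes:\\ the limit theorems without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tewes (2015) found the limits of the sequential empirical process and of the Kolmogorov--Smirnov and Cram\'er--von Mises statistics for subordinated Gaussian long-memory data with a local change, which may also alter the Hermite rank. We give a short proof of these results. The known proof rests on a uniform reduction principle obtained by chaining in space and then in time. We obtain this principle from one variance bound and the discrete Fourier expansion of an interval. The argument allows a different transformation for every observation, so it applies directly to data containing a change-point, and it gives an explicit rate.
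\end{abstract}

\section{Introduction}

Long memory affects both the normalization and the limit laws of change-point tests. For a shift in the mean, the local power of the CUSUM and Wilcoxon tests was computed by \citet{DRT}. To detect an arbitrary change in the marginal distribution of $Y_1,\dots,Y_n$, one uses the process
\[
\sum_{i=1}^k 1_{\{Y_i\le x\}}-\frac kn\sum_{i=1}^n 1_{\{Y_i\le x\}},\qquad 1\le k\le n,\quad x\in\R .
\]
Its supremum norm in $x$ leads to the Kolmogorov--Smirnov test, and its $L^2$-norm to the Cram\'er--von Mises test.

Let $Y_i=G(X_i)$, where $\{X_i\}$ is Gaussian and long-range dependent. The behavior of both tests is then governed by the uniform reduction principle of \citet{DT}: the centered sums $\sum_{i\le k}1_{\{Y_i\le x\}}$ may be replaced, uniformly in $k$ and $x$, by the leading term of their Hermite expansion. \citet{Tew} extended this principle to triangular arrays. From it he derived the limits of both statistics under local alternatives, in which $G$ turns into a nearby function $G_n$ of possibly different Hermite rank.

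Most of the work in these papers goes into the uniformity. One bounds the variance of increments in terms of their length in both parameters, chains along nested partitions of the line, and distributes the error over the levels. A second dyadic argument then deals with $k$. Tewes carries out this scheme with partitions that depend on $n$ and joins the estimates for the two segments of the sample. The function-indexed version of \citet{Buc} combines chaining with bounds on high moments, and chaining is also the tool in the recent uniform reduction principle of \citet{SOS} for linear processes. We know of no earlier proof that avoids it for an arbitrary measurable $G$.

The aim of this paper is to prove the three theorems of \citet{Tew} by a simpler route. On a grid of $2n$ points, the indicator of every initial segment is a combination of the same $2n$ characters, and its coefficients are dominated by one sequence with sum at most $2+\log n$. Hence the maximum over time and space is dominated by a \emph{fixed} weighted sum of random variables, each of which needs only a variance bound. We use a single grid, and there are no increment estimates, union bounds or parameters to tune. The only limit theorem we quote is the classical one for partial sums of a single Hermite polynomial, which the earlier proofs use as well.

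The Fourier device is old. It is the completion method of P\'olya and Vinogradov, see \citet[Chapter~12]{IK}. It is closely related to the discrepancy inequality of \citet{ET} and to the trigonometric proof of the Rademacher--Menshov theorem by \citet{Sal}. Our contribution is its application to the remainder of the Hermite expansion. In passing from the reduction principle to the limit theorems we keep two elementary steps of Tewes, namely H\"older's inequality for the Hermite coefficients and the computation of the drift. For the Cram\'er--von Mises statistic we need neither an almost sure representation nor integration by parts.

Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:results}

Throughout, $\{X_i\}_{i\ge1}$ is a stationary Gaussian sequence with standard normal marginals. Its covariance function is $\rho(k)=k^{-D}L(k)$ for $k\ge 1$, where $0<D<1$ and $L$ is slowly varying. The Hermite polynomials $H_q$, $q\ge0$, are an orthogonal basis of $L^2$ of the standard normal law, and
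\begin{equation}\label{eq:orth}
E[H_p(X_i)H_q(X_j)]=1_{\{p=q\}}\,q!\,\rho(i-j)^q .
\end{equation}
For $q\ge1$ put
\[
d_{n,q}^2=\operatorname{Var}\Big(\sum_{i=1}^nH_q(X_i)\Big),\qquad
Z_{n,q}(t)=\frac1{d_{n,q}}\sum_{i=1}^{\lfloor nt\rfloor}H_q(X_i),\quad t\in[0,1].
\]
We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable and $\|\cdot\|_\infty$ for the supremum of the modulus of a function over its arguments $t$ and $x$. Spaces of c\`adl\`ag functions carry the uniform norm, and weak convergence in them is meant as in \citet[Section~1.3]{VW}. We use the following result of \citet{Taq75,Taq79} and \citet{DM}.

\begin{theoremA}[Taqqu; Dobrushin, Major]
Let $1\le q<1/D$. Then $d_{n,q}^2\sim c\,n^{2-qD}L^q(n)$ for some $c=c(q,D)>0$, and $Z_{n,q}\toD Z_q$ in $D[0,1]$. Here $Z_q$ is the standard Hermite process of order $q$ with Hurst coefficient $1-qD/2$. It has continuous paths.
\end{theoremA}

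In particular, $d_{n,q}=n^{1-qD/2+o(1)}$ and $\|Z_{n,q}\|_\infty=O_P(1)$.

\subsection{The empirical process in the presence of a change}

Fix $\tau\in(0,1)$ and measurable functions $G,G_n\colon\R\to\R$. The observations are
\[
Y_{n,i}=G(X_i)\quad\text{for }i\le\lfloor n\tau\rfloor,\qquad
Y_{n,i}=G_n(X_i)\quad\text{for }\lfloor n\tau\rfloor<i\le n .
\]
Set
\[
J_q(x)=E[1_{\{G(X_1)\le x\}}H_q(X_1)],\qquad J_{q,n}(x)=E[1_{\{G_n(X_1)\le x\}}H_q(X_1)].
\]
Thus $F=J_0$ and $F_{(n)}=J_{0,n}$ are the distribution functions before and after the change. The Hermite ranks are $m=\inf\{q\ge1:J_q\not\equiv0\}$ and $m(n)=\inf\{q\ge1:J_{q,n}\not\equiv0\}$. Let $m^*=\min\{m,\liminf_n m(n)\}$ and
\begin{align*}
\Delta_n&=\sup_x\big(P(\min\{G(X_1),G_n(X_1)\}\le x)-P(\max\{G(X_1),G_n(X_1)\}\le x)\big)\\
&=\sup_x E\big|1_{\{G_n(X_1)\le x\}}-1_{\{G(X_1)\le x\}}\big| .
\end{align*}

\noindent\textbf{Assumption A.}
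\begin{enumerate}
\item[A1.] $mD<1$.
\item[A2.] $n^{(m-m^*)D(1+\delta)/2}\Delta_n\to0$ for some $\delta>0$.
\end{enumerate}

\begin{theorem}\label{thm:process}
Under Assumption A, the process
\[
U_n(t,x)=\frac1{d_{n,m}}\sum_{i=1}^{\lfloor nt\rfloor}\big(1_{\{Y_{n,i}\le x\}}-P(Y_{n,i}\le x)\big)
\]
satisfies
\begin{equation}\label{eq:approx}
\sup_{t,x}\Big|U_n(t,x)-\frac{J_m(x)}{m!}Z_{n,m}(t)\Big|\toP0 .
\end{equation}
Consequently $U_n(t,x)\toD J_m(x)Z_m(t)/m!$ in $D([0,1]\times[-\infty,\infty])$.
\end{theorem}

\begin{remark}
This is Theorem~1 of \citet{Tew}. He sets $m^*=\liminf_n m(n)$ and works throughout with $m^*\le m$, in which case the two definitions agree. We have built this inequality into the definition because it does not follow from A2 and cannot be dropped. For $G(s)=s$ and $G_n(s)=s^2$, the choice $m^*=2$ would make A2 vacuous, while \eqref{eq:decomp} below gives the limit $J_1(x)Z_1(t\wedge\tau)$.
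\end{remark}

\subsection{Limits of the change-point statistics}

Let $\hat F_n$ be the empirical distribution function of $Y_{n,1},\dots,Y_{n,n}$, and let
\[
B_n(t,x)=\frac1{d_{n,m}}\Big(\sum_{i=1}^{\lfloor nt\rfloor}1_{\{Y_{n,i}\le x\}}-\frac{\lfloor nt\rfloor}n\sum_{i=1}^n1_{\{Y_{n,i}\le x\}}\Big).
\]
The Kolmogorov--Smirnov and Cram\'er--von Mises statistics are
\[
T_n=\sup_{t,x}|B_n(t,x)|,\qquad S_n=\sup_t\int_\R B_n(t,x)^2\,d\hat F_n(x).
\]
The hypothesis $\mathbf H$ is that A1 holds and $G_n=G$ for all $n$. The local alternatives $\mathbf A_n$ are that Assumption A holds and, for some function $g\colon\R\to\R$,
\begin{equation}\label{eq:local}
\frac n{d_{n,m}}\big(F(x)-F_{(n)}(x)\big)\to g(x)\quad\text{uniformly in }x .
\end{equation}
Write $\tilde z(t)=z(t)-tz(1)$ for a function $z$ on $[0,1]$, and $\psi_\tau(t)=t\wedge\tau-t\tau$.

\begin{theorem}\label{thm:tests}
(i) Under $\mathbf H$,
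\[
T_n\toD\frac{\|J_m\|_\infty}{m!}\,\|\tilde Z_m\|_\infty,\qquad
S_n\toD\|\tilde Z_m\|_\infty^2\int_\R\Big(\frac{J_m(x)}{m!}\Big)^2dF(x).
\]
(ii) Under $\mathbf A_n$,
\begin{align*}
T_n&\toD\sup_{t,x}\Big|\frac{J_m(x)}{m!}\tilde Z_m(t)+g(x)\psi_\tau(t)\Big|,\\
S_n&\toD\sup_t\int_\R\Big(\frac{J_m(x)}{m!}\tilde Z_m(t)+g(x)\psi_\tau(t)\Big)^2dF(x).
\end{align*}
\end{theorem}

\begin{remark}
This is Theorem~2 of \citet{Tew}, without his conditions on the variation and the support of $g$. The drift is printed there with a minus sign, which corresponds to interchanging $F$ and $F_{(n)}$ in \eqref{eq:local}. With \eqref{eq:local} as it stands, his proof and ours both give the plus sign.
\end{remark}

\subsection{A reduction principle for triangular arrays}

Both theorems rest on an inequality for a fixed sample size, in which Hermite ranks play no role.

\begin{theorem}\label{thm:reduction}
Let $n\ge1$ and $m\ge0$ be integers, and let $Y_i=G^{(i)}(X_i)$ with arbitrary measurable functions $G^{(1)},\dots,G^{(n)}\colon\R\to\R$. Put $V_n=\sum_{i,j=1}^n|\rho(i-j)|^{m+1}$ and
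\[
R_n(l,x)=\sum_{i=1}^l\Big(1_{\{Y_i\le x\}}-\sum_{q=0}^m\frac{E[1_{\{Y_i\le x\}}H_q(X_i)]}{q!}H_q(X_i)\Big).
\]
Then
\begin{equation}\label{eq:max}
\Big\|\max_{l\le n}\sup_x|R_n(l,x)|\Big\|_2\le(2+\log n)^2\sqrt{V_n}+\sqrt{(m+1)n}.
\end{equation}
If $1\le m<1/D$ and $0<\kappa<\min\{D,1-mD\}$, then for all $\epsilon>0$
\begin{equation}\label{eq:rate}
P\Big(\max_{l\le n}\sup_x|R_n(l,x)|>\epsilon\,d_{n,m}\Big)\le Cn^{-\kappa}\epsilon^{-2},
\end{equation}
where $C$ depends only on $\rho$, $m$ and $\kappa$.
\end{theorem}

\begin{remark}
Since $\epsilon^{-2}\le1+\epsilon^{-3}$, the choice $G^{(i)}=G_n$ gives Theorem~3 of \citet{Tew}. The choice $G^{(i)}=G$ gives Theorem~3.1 of \citet{DT}.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:reduction}}

For a bounded measurable function $h\colon\R\to\mathbb C$ let
\[
r_i(h)=h(Y_i)-\sum_{q=0}^m\frac{E[h(Y_i)H_q(X_i)]}{q!}H_q(X_i).
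\]
This is linear in $h$, and $R_n(l,x)=\sum_{i\le l}r_i(1_{(-\infty,x]})$. We need two standard facts. The first is the usual covariance estimate for Gaussian subordination, compare \citet[Lemma~1]{Arc}. The second is the basis of the completion method.

\begin{lemma}\label{lem:var}
If $|h_1|,\dots,|h_n|\le1$, then $E\big|\sum_{i=1}^nr_i(h_i)\big|^2\le V_n$.
\end{lemma}

\begin{proof}
In $L^2$ we have $r_i(h_i)=\sum_{q>m}a_{i,q}H_q(X_i)/\sqrt{q!}$ with $\sum_{q>m}|a_{i,q}|^2\le E|h_i(Y_i)|^2\le1$. By \eqref{eq:orth} and the Cauchy--Schwarz inequality,
\[
\big|E\big[r_i(h_i)\overline{r_j(h_j)}\big]\big|=\Big|\sum_{q>m}a_{i,q}\overline{a_{j,q}}\,\rho(i-j)^q\Big|\le|\rho(i-j)|^{m+1}.
\]
Now sum over $i$ and $j$.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $\zeta=\exp(\pi\sqrt{-1}/n)$. There are complex numbers $c_k(l)$ such that
\[
1_{\{j\le l\}}=\sum_{-n<k\le n}c_k(l)\,\zeta^{kj}\qquad\text{for }j=1,\dots,2n,\quad l=0,\dots,2n,
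\]
and the weights $w_k=\max_l|c_k(l)|$ satisfy $\sum_kw_k\le2+\log n$.
\end{lemma}

\begin{proof}
Fourier inversion modulo $2n$ gives the identity with $c_k(l)=(2n)^{-1}\sum_{j=1}^l\zeta^{-kj}$. Thus $w_0=1$. For $k\ne0$, summing the geometric series yields
\[
w_k\le\frac1{2n\sin(\pi|k|/(2n))}\le\frac1{2|k|}.
\]
Hence $\sum_kw_k\le1+\sum_{k=1}^n1/k\le2+\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We use the quantile grid from the proof of the Glivenko--Cantelli theorem. The measure $\nu(A)=\sum_{i=1}^nP(Y_i\in A)$ has total mass $n$. Let
\[
x_k=\inf\{x:\nu((-\infty,x])\ge k\},\qquad k=1,\dots,n-1 .
\]
Partition $\R$ into cells, namely the distinct points among the $x_k$ and the open intervals that remain. There are fewer than $2n$ cells. Each open cell has $\nu$-mass at most $1$, because $\nu((-\infty,x_k))\le k\le\nu((-\infty,x_k])$. Number the cells $1,2,\dots$ from left to right, let $b(y)$ be the number of the cell containing $y$, and put $I_p=\{y:b(y)\le p\}$.

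\smallskip
\emph{On the grid.} Let $0\le l\le n$ and $0\le p\le2n$. Expanding $1_{\{i\le l\}}$ and $1_{\{b(y)\le p\}}$ by Lemma~\ref{lem:fourier}, we get
\[
\sum_{i=1}^lr_i(1_{I_p})=\sum_{k,k'}c_k(l)\,c_{k'}(p)\,W_{k,k'},\qquad\text{where }
W_{k,k'}=\sum_{i=1}^nr_i\big(\zeta^{ki+k'b(\cdot)}\big).
\]
The variables $W_{k,k'}$ do not depend on $l$ or $p$, so
\[
M:=\max_{l,p}\Big|\sum_{i=1}^lr_i(1_{I_p})\Big|\le\sum_{k,k'}w_kw_{k'}|W_{k,k'}| .
\]
Lemma~\ref{lem:var} gives $\|W_{k,k'}\|_2\le\sqrt{V_n}$, and therefore $\|M\|_2\le(2+\log n)^2\sqrt{V_n}$.

\smallskip
\emph{Between grid points.} Let $K=\big(\sum_{i=1}^n\sum_{q=0}^mH_q(X_i)^2/q!\big)^{1/2}$, so that $EK^2=(m+1)n$. If $A$ is a Borel set with $\nu(A)\le1$, then by Bessel's inequality
\[
\sum_{i=1}^n\sum_{q=0}^m\frac{\big(E[1_A(Y_i)H_q(X_i)]\big)^2}{q!}\le\nu(A)\le1 .
\]
Dropping the nonnegative terms $1_A(Y_i)$ and applying the Cauchy--Schwarz inequality to the sum over $(i,q)$, we obtain
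\begin{equation}\label{eq:onesided}
\sum_{i=1}^lr_i(1_A)\ge-K\qquad\text{for all }l\le n .
\end{equation}
Given $x\in\R$, let $p'=b(x)$. Let $p=p'$ if $x$ is one of the $x_k$, and $p=p'-1$ otherwise. Then $I_p\subset(-\infty,x]\subset I_{p'}$ and $\nu(I_{p'}\setminus I_p)\le1$. Using \eqref{eq:onesided} for $A=(-\infty,x]\setminus I_p$ and for $A=I_{p'}\setminus(-\infty,x]$ gives
\[
\sum_{i=1}^lr_i(1_{I_p})-K\le R_n(l,x)\le\sum_{i=1}^lr_i(1_{I_{p'}})+K .
\]
Thus $|R_n(l,x)|\le M+K$ for all $l$ and $x$, which proves \eqref{eq:max}.

\smallskip
Finally let $1\le m<1/D$. Since $L$ is slowly varying,
\[
n\le V_n\le2n\sum_{k=0}^{n-1}|\rho(k)|^{m+1}\le n^{\max\{1,\,2-(m+1)D\}+o(1)} .
\]
Dividing by $d_{n,m}^2=n^{2-mD+o(1)}$ gives $V_n/d_{n,m}^2\le n^{-\min\{D,1-mD\}+o(1)}$. So \eqref{eq:rate} follows from \eqref{eq:max} and Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:process} and Theorem \ref{thm:tests}}

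\begin{proof}[Proof of Theorem \ref{thm:process}]
Apply Theorem~\ref{thm:reduction} to $Y_i=Y_{n,i}$. Since $J_q\equiv0$ for $1\le q<m$,
\begin{multline}\label{eq:decomp}
U_n(t,x)-\frac{J_m(x)}{m!}Z_{n,m}(t)\\
=\frac{R_n(\lfloor nt\rfloor,x)}{d_{n,m}}
+\sum_{q=1}^m\frac{d_{n,q}}{d_{n,m}}\,\frac{J_{q,n}(x)-J_q(x)}{q!}\,\big(Z_{n,q}(t)-Z_{n,q}(t\wedge\tau)\big).
\end{multline}
The first term on the right is uniformly $o_P(1)$ by \eqref{eq:rate}, and $\|Z_{n,q}\|_\infty=O_P(1)$ by Theorem~A. For \eqref{eq:approx} it therefore suffices to show that
\begin{equation}\label{eq:coeff}
\frac{d_{n,q}}{d_{n,m}}\|J_{q,n}-J_q\|_\infty\to0,\qquad q=1,\dots,m .
\end{equation}
If $q<m^*$, both coefficients vanish for large $n$. For the other values of $q$, fix $\theta<1$ with $\theta(1+\delta)>1$. H\"older's inequality and A2 give
\[
\|J_{q,n}-J_q\|_\infty\le\|H_q(X_1)\|_{1/(1-\theta)}\,\Delta_n^\theta=o\big(n^{-(m-m^*)D\theta(1+\delta)/2}\big).
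\]
This settles $q=m$. It also settles $m^*\le q<m$, because then $d_{n,q}/d_{n,m}=n^{(m-q)D/2+o(1)}$ and $m-q<(m-m^*)\theta(1+\delta)$. Hence \eqref{eq:coeff} and \eqref{eq:approx} hold.

By dominated convergence, $J_m$ is bounded and c\`adl\`ag, with limit $0$ at $\pm\infty$. The weak convergence of $U_n$ now follows from Theorem~A, the continuous mapping theorem and Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tests}]
Part (i) is the case $G_n=G$, $g=0$ of part (ii), so we assume $\mathbf A_n$. Write $t_n=\lfloor nt\rfloor/n$ and $\tau_n=\lfloor n\tau\rfloor/n$. From
$P(Y_{n,i}\le x)=F_{(n)}(x)+1_{\{i\le n\tau_n\}}(F(x)-F_{(n)}(x))$ we get
\[
B_n(t,x)=U_n(t,x)-t_nU_n(1,x)+\psi_{\tau_n}(t_n)\,\frac n{d_{n,m}}\big(F(x)-F_{(n)}(x)\big).
\]
As the convergence in \eqref{eq:local} is uniform, $g$ is bounded and c\`adl\`ag, with limit $0$ at $\pm\infty$. Put
\[
B_n^0(t,x)=\frac{J_m(x)}{m!}\tilde Z_{n,m}(t)+g(x)\psi_\tau(t).
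\]
Then $\|B_n^0\|_\infty=O_P(1)$, and $\|B_n-B_n^0\|_\infty=o_P(1)$ by \eqref{eq:approx} and \eqref{eq:local}. Hence
\begin{equation}\label{eq:stats}
T_n=\|B_n^0\|_\infty+o_P(1),\qquad S_n=\sup_t\int_\R B_n^0(t,x)^2\,d\hat F_n(x)+o_P(1).
\end{equation}

Next we replace $\hat F_n$ by $F$. We have
\[
\|\hat F_n-F\|_\infty\le\frac{d_{n,m}}n\|U_n\|_\infty+\|F_{(n)}-F\|_\infty\toP0 .
\]
So $\int h\,d\hat F_n\toP\int h\,dF$ whenever $h$ is a step function with finitely many steps, and thus whenever $h$ is a uniform limit of such functions. This covers every c\`adl\`ag function with finite limits at $\pm\infty$, in particular $J_m^2$, $J_mg$ and $g^2$. The function $B_n^0(t,\cdot)^2$ is a linear combination of these three, with coefficients that are $O_P(1)$ uniformly in $t$. Therefore \eqref{eq:stats} remains true with $F$ in place of $\hat F_n$.

Up to terms $o_P(1)$, both statistics are now fixed functionals of $Z_{n,m}$ that are continuous in the uniform norm. Theorem~A and the continuous mapping theorem give the stated limits.
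\end{proof}

\end{document}
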